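\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\d{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\cder}{Cder}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\cent}{Cent}
\DeclareMathOperator{\cur}{Cur}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rk}{rk}

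\begin{document}

\title[Finite semisimple Lie conformal superalgebras]
{Finite semisimple Lie conformal superalgebras via Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A Lie conformal superalgebra is an algebraic model for the commutation
relations of a family of local fields \cite{K1}. In the purely even case,
the finite simple and semisimple algebras were found by D'Andrea and Kac
\cite{DK}. Fattori and Kac \cite{FK} listed the finite simple
superalgebras, and from this list Fattori, Kac and Retakh
\cite[Theorem~5.1]{FKR} derived a description of the semisimple ones.
The latter have recently reappeared in work on the Kac--van de Leur
conjecture \cite{CLY}.

We give a short proof of this description (Theorem~\ref{main}). As in
\cite{FKR}, the central step is to show that a non-abelian minimal ideal
$M$ is either simple or of the form $\cur(\wedge(n)\otimes\fs)$
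(Theorem~\ref{minimal}). The argument of \cite{FKR}, the only earlier one
that we know, is modelled on Block \cite{B} and Cheng \cite{C}. It builds
a composition series of $M$, transfers it to the centroid, identifies the
centroid by Cheng's theorem, and splits $M$ by a specially chosen
derivation. The classification then requires conformal centroids, highest
weight calculations of derivations, and a lemma of Frobenius type.

Three observations replace these steps. First, if $M$ has a non-zero
maximal ideal $N$, then $M/N$ contains a finite-dimensional invariant
subspace, and this forces it to be a current algebra. Second, in a current
algebra one can substitute $\d+\ga$ for $\d$. This makes it possible to
exponentiate conformal derivations, and Taylor's formula then gives the
isomorphism $M\simeq\cur(\wedge(n)\otimes\fs)$ explicitly. Transitivity is
read off from the linear term of the formula. Third, for all simple
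algebras of Cartan type a non-zero polynomial in $\d$ carries every
conformal derivation to an inner one, so it only remains to divide by this
polynomial. The only structure theorem that we quote is the list of
\cite{FK}, which \cite{FKR} uses as well. Theorem~\ref{minimal} does not
depend on it.

The idea of expanding a minimal ideal in power series over a simple
quotient belongs to Cartan, Guillemin \cite{G} and Blattner \cite{Bl}; its
version for linearly compact Lie superalgebras is in \cite{FK}. We use the
idea but none of these theorems. The reduction to minimal ideals, and the
specialization of $\la$ to complex numbers, are taken from \cite{FKR}.
Propositions~\ref{dercartan} and~\ref{dercur} are also stated there.

One definition has to be corrected. Transitivity is defined in \cite{FKR}
by a rank condition, and if that definition is taken literally the
classification omits some semisimple algebras (Example~\ref{counter}). We
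use a spanning condition instead and prove that it is both necessary and
sufficient.

Section~\ref{sec.basic} fixes notation and contains two standard lemmas.
Minimal ideals are determined in Section~\ref{sec.min}. Their conformal
derivations are found in Section~\ref{sec.cartan} for Cartan type and in
Section~\ref{sec.cur} for current algebras. Section~\ref{sec.ss} puts these
results together.

\section{Definitions and elementary facts}\label{sec.basic}

\subsection{Conformal superalgebras}
We work over $\CC$. Subspaces, submodules and ideals are
$\ZZ/2\ZZ$-graded, $p$ denotes parity, and ``homogeneous'' refers to
parity. A \emph{Lie conformal superalgebra} is a $\CC[\d]$-module $R$ with
an even bilinear map $R\times R\to R[\la]$, written
$[a_\la b]=\sum_j\frac{\la^j}{j!}a_{(j)}b$, such that
\begin{gather*}
[\d a_\la b]=-\la[a_\la b],\qquad [a_\la\d b]=(\d+\la)[a_\la b],\\
[b_\la a]=-(-1)^{p(a)p(b)}[a_{-\la-\d}b],\\
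[a_\la[b_\mu c]]=[[a_\la b]_{\la+\mu}c]+(-1)^{p(a)p(b)}[b_\mu[a_\la c]].
\end{gather*}
We write $[I,J]$ for the $\CC[\d]$-span of all $x_{(j)}y$ with $x\in I$,
$y\in J$. We call $R$ \emph{finite} if it is finitely generated over
$\CC[\d]$, \emph{perfect} if $[R,R]=R$, \emph{simple} if it is non-abelian
with no ideals other than $0$ and $R$, and \emph{semisimple} if $0$ is its
only abelian ideal.

For a homogeneous $a\in R$ and $\ga\in\CC$, let $a_\ga$ be the operator
$x\mapsto[a_\la x]|_{\la=\ga}$. The values of a polynomial span the same
space as its coefficients, so ideals are the $\CC[\d]$-submodules stable
under all $a_\ga$. The operator $D=a_\ga$ satisfies
\begin{equation}\label{leibniz}
D\d=(\d+\ga)D,\qquad
D[x_\mu y]=[(Dx)_{\mu+\ga}y]+(-1)^{p(D)p(x)}[x_\mu Dy],
\end{equation}
and the supercommutator of two such operators is a third:
\begin{equation}\label{comm}
[a_\ga,b_\delta]=(a_\ga b)_{\ga+\delta}.
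\end{equation}
If $K$ is an ideal and $q$ is a non-zero polynomial, then
\begin{equation}\label{torsion}
q(\d)x\in K\quad\Longrightarrow\quad[R_\la x]\subset K[\la].
\end{equation}
Indeed, $q(\d+\la)[a_\la x]$ vanishes modulo $K$, and the leading
coefficient of $q(\d+\la)$ in $\la$ is a non-zero scalar. In particular,
torsion elements are central.

A homogeneous \emph{conformal derivation} of $R$ is a linear map
$\phi_\la:R\to R[\la]$ satisfying \eqref{leibniz} with the variable $\la$
in place of $\ga$. For finite $R$ these maps span a Lie conformal
superalgebra $\cder R$, with $(\d\phi)_\la=-\la\phi_\la$ and
$[\phi_\la\psi]_{\la+\mu}=[\phi_\la,\psi_\mu]$. If $R$ has zero center, we
identify it with the ideal of inner derivations $a_\la$; then
$[\phi_\la a]=\phi_\la a$.

\subsection{Current algebras}
The \emph{current algebra} of a Lie superalgebra $\fg$ is
$\cur\fg=\CC[\d]\otimes\fg$, with $[a_\la b]=[a,b]$ for $a,b\in\fg$. The
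letter $\fs$ always denotes a simple finite-dimensional Lie superalgebra;
$\cur\fs$ is then simple. If $\cO$ is a supercommutative algebra,
$\cO\otimes\fg$ has the bracket
$[f\otimes a,g\otimes b]=(-1)^{p(a)p(g)}fg\otimes[a,b]$, and we identify
$\cur(\cO\otimes\fg)$ with $\cO\otimes\cur\fg$. We denote by $\wedge(n)$
the Grassmann algebra on $\xi_1,\dots,\xi_n$, and put $\d_i=\d/\d\xi_i$
and $W(n)=\der\wedge(n)$.

Let $\cent\fg$ be the space of $c\in\End\fg$ with $c[a,b]=[ca,b]$ for all
$a,b$. For homogeneous $c$, an equivalent condition is
$c[a,b]=(-1)^{p(c)p(a)}[a,cb]$.

\begin{lemma}\label{schur}
We have $\cent\fs=\CC$. Every homogeneous $\CC[\d]$-linear operator $c$
on $\cur\fs$ with $c[x_\mu y]=(-1)^{p(c)p(x)}[x_\mu cy]$ is a scalar.
\end{lemma}

\begin{proof}
The kernel of a homogeneous $c\in\cent\fs$ is an ideal, so $c$ is zero or
invertible. Hence an even $c$ equals any of its eigenvalues. For odd $c$,
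the two forms of the definition give
$c^2[a,b]=(-1)^{p(a)}[ca,cb]=-c^2[a,b]$, so $c^2=0$ and $c=0$.

For the second assertion write $ca=C(\d)a$ for $a\in\fs$, where
$C\in(\End\fs)[\d]$. Then $C(\d)[a,b]=(-1)^{p(c)p(a)}[a,C(\d+\mu)b]$.
Setting $\mu=-\d$ shows that $C$ is constant and lies in $\cent\fs$.
\end{proof}

\subsection{Reduction to minimal ideals}

\begin{lemma}\label{socle}
A finite semisimple Lie conformal superalgebra $R$ has finitely many
minimal ideals $M_i$, and its action on them gives inclusions
\[
\bigoplus_iM_i\subset R\subset\bigoplus_i\cder M_i.
\]
\end{lemma}

\begin{proof}
Inside a given non-zero ideal choose a non-zero ideal $I$ of $R$ of least
rank. For any non-zero ideal $K\subset I$ the quotient $I/K$ is torsion,
so $K\supset[R,I]\neq0$ by \eqref{torsion}. Thus $[R,I]$ is minimal, and
every non-zero ideal contains a minimal one.

Distinct minimal ideals commute. The center of each is an abelian ideal of
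$R$, hence zero. So their sum is direct, and there are finitely many of
them since $R$ is a Noetherian module. The kernel of
$R\to\bigoplus_i\cder M_i$ is an ideal containing no $M_i$, so it is zero.
\end{proof}

\section{Minimal ideals and differential simplicity}\label{sec.min}

This section is devoted to the following result.

\begin{theorem}\label{minimal}
Let $M$ be a finite non-abelian minimal ideal of a Lie conformal
superalgebra $R$. Then $M$ is simple, or
$M\simeq\cur(\wedge(n)\otimes\fs)$ for some $n\geq1$ and some $\fs$.
\end{theorem}

Choose a maximal proper ideal $N$ of $M$, and let $\pi:M\to S=M/N$ be the
projection. By minimality $M$ is perfect, so $S$ is simple. We may assume
that $N\neq0$.

\subsection{The simple quotient}

\begin{lemma}\label{quotient}
$S\simeq\cur\fs$ for some $\fs$.
\end{lemma}

\begin{proof}
Call a subspace $V\subset S$ \emph{invariant} if
$[S_\la V]\subset V[\la]$; it need not be stable under $\d$. Since $N$ is
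not an ideal of $R$, there is a homogeneous $a\in R$ such that the
elements $\pi(x_{(j)}a)$, with $x\in N$ and $j\geq0$, span a non-zero
subspace of $S$. This subspace is finite-dimensional, because $N$ is
finite and $[\d x_\la a]=-\la[x_\la a]$. It is invariant, because for
$y\in M$ the last term of
\[
[y_\mu[x_\la a]]=[[y_\mu x]_{\mu+\la}a]\pm[x_\la[y_\mu a]]
\]
has coefficients in $[N,M]\subset N$.

Now let $V$ be a non-zero invariant subspace of least dimension. Then
$\CC[\d]V$ is an ideal, so it equals $S$. Put $V_k=\sum_{j<k}\d^jV$. These
spaces are invariant, and
\[
[y_\la\d^kv]\equiv\d^k[y_\la v]\pmod{V_k[\la]}\qquad(y\in S,\ v\in V).
\]
Hence $\{v\in V\mid\d^kv\in V_k\}$ is invariant. If it were all of $V$,
then $S=V_k$ would be finite-dimensional, hence torsion, hence abelian. So
it is zero for every $k$, which means that $S=\CC[\d]\otimes V$.

For homogeneous $u,v\in V$ write $[u_\la v]=\sum_j\la^jw_j$ with
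$w_j\in V$. Then $\sum_j(-\d)^jw_j=\pm v_{(0)}u\in V$, so $w_j=0$ for
$j>0$. Thus $V$ is a Lie superalgebra and $S=\cur V$. As $S$ is simple, so
is $V$.
\end{proof}

\subsection{The Taylor map}
On any current algebra $\cur\fg$ define the operator $\tau_\ga$ by
$\tau_\ga(q(\d)a)=q(\d-\ga)a$ for $a\in\fg$. Since
$[q(\d)a_\mu r(\d)b]=q(-\mu)r(\d+\mu)[a,b]$, we have
\begin{equation}\label{shift}
\tau_\ga\circ(\d+\ga)=\d\circ\tau_\ga,\qquad
\tau_{\alpha+\beta}[x_{\mu+\alpha}y]=[(\tau_\alpha x)_\mu\tau_\beta y].
\end{equation}

By a \emph{letter} we mean an operator $a_\ga$ on $M$, with $a\in R$
homogeneous, taken together with its parity $p(a)$ and its \emph{shift}
$\ga$. To a word in letters $A_1,\dots,A_k$ with shifts
$\ga_1,\dots,\ga_k$ we attach the map
\[
\<A_1\cdots A_k\>=\tau_{\ga_1+\dots+\ga_k}\,\pi A_1\cdots A_k:M\to S .
\]
It is $\CC[\d]$-linear by \eqref{leibniz} and \eqref{shift}. The empty
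word gives $\pi$.

Fix letters $D_1,\dots,D_n$ and an integer $e\geq2$. Let $\cO$ be the free
supercommutative algebra on $t_1,\dots,t_n$, where $p(t_i)=p(D_i)$, modulo
the relations $t_i^e=0$. Let $\fm$ be the ideal generated by the $t_i$.
Define $F:M\to\cO\otimes S$ by
\begin{equation}\label{taylor}
F(x)=\sum_{k_1,\dots,k_n\geq0}
\frac{t_n^{k_n}\cdots t_1^{k_1}}{k_1!\cdots k_n!}
\otimes\<D_1^{k_1}\cdots D_n^{k_n}\>x .
\end{equation}

\begin{lemma}\label{onto}
$F$ is a homomorphism of Lie conformal superalgebras. If the restrictions
of $\<D_1\>,\dots,\<D_n\>$ to $N$ are linearly independent over $\CC$,
then $F$ is surjective.
\end{lemma}

\begin{proof}
Let $f:M\to\cur\fg$ be a homomorphism and let $D$ be a letter with shift
$\ga$. By \eqref{leibniz} and \eqref{shift}, the maps
$f_k=\tau_{k\ga}fD^k/k!$ are $\CC[\d]$-linear and satisfy
\[
f_k[x_\mu y]=\sum_{i+j=k}(-1)^{j\,p(D)p(x)}[(f_ix)_\mu f_jy],
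\]
for all $k$ if $D$ is even and for $k\leq1$ if $D$ is odd. This says that
$\sum_kt^k\otimes f_k$ is again a homomorphism, where $t$ is a new variable
with $p(t)=p(D)$ and $t^e=0$. Applying this construction $n$ times,
starting from $\pi$, we obtain $F$.

For $x\in N$ we have
\begin{equation}\label{linear}
F(x)\equiv\sum_it_i\otimes\<D_i\>x\pmod{\fm^2\otimes S}.
\end{equation}
As $N$ is an ideal and $F$ is a homomorphism, these classes form an
$S$-submodule $U$ of $(\fm/\fm^2)\otimes S=\bigoplus_it_i\otimes S$. Each
summand is the simple module $S$, up to parity. If $U$ were proper, it
would therefore be killed by a non-zero homogeneous module map to $S$. By
Lemma~\ref{schur} such a map has the form
$\sum t_i\otimes z_i\mapsto\sum c_iz_i$ with $c_i\in\CC$. Then
$\sum c_i\<D_i\>$ would vanish on $N$, contrary to the hypothesis.

Thus the inclusion $\fm^k\otimes S\subset F(M)+\fm^{k+1}\otimes S$ holds
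for $k=1$. It holds for $k=0$ because $\pi$ is surjective. It follows for
all $k$ by induction, since $F(M)$ is a subalgebra and
$\fm^{k+1}\otimes S=[\fm\otimes S,\fm^k\otimes S]$. As $\fm$ is nilpotent,
$F$ is surjective.
\end{proof}

\subsection{Proof of Theorem~\ref{minimal}}
Whenever the maps $\<D_i\>|_N$ are linearly independent, Lemma~\ref{onto}
gives $\rk M\geq\dim\cO\geq2^n$. So the span of all the maps $\<D\>|_N$,
with $D$ a letter, is finite-dimensional. Choose $D_1,\dots,D_n$ giving a
basis of it. If some $D_i$ were even, we would have $\rk M\geq e$ for every
$e$. Hence all $D_i$ are odd, and $\cO=\wedge(n)$ with $\xi_i=t_i$. It
remains to show that the surjection $F:M\to\wedge(n)\otimes S$ is
injective.

The common kernel of the maps attached to all words is an ideal of $R$
contained in $N$, so it is zero. Given $0\neq x\in M$, take a shortest word
with $\<A_1\cdots A_k\>x\neq0$. If $k=0$, then $F(x)\neq0$. Otherwise the
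value stays non-zero under the following two changes of the word.
\begin{enumerate}
\item Interchange adjacent letters $A_j$ and $A_{j+1}$. This multiplies
the value by $(-1)^{p(A_j)p(A_{j+1})}$, since by \eqref{comm} the
commutator contributes a shorter word.
\item Replace $A_1$ by a suitable $D_i$. Indeed, $y=A_2\cdots A_kx$ lies in
$N$ by the minimality of $k$, and $\<A_1\>y\neq0$, so $\<D_i\>y\neq0$ for
some $i$.
\end{enumerate}
Using these changes we reach a word $D_{i_1}\cdots D_{i_k}$ with
$i_1\leq\dots\leq i_k$. By (1) no index is repeated, as the $D_i$ are odd.
So $\<D_{i_1}\cdots D_{i_k}\>x$ is a non-zero coefficient of $F(x)$.
\qed

\begin{remark}\label{coordinates}
Identify $M$ with $\wedge(n)\otimes S$ by means of $F$. Then
$N=\fm\otimes S$, the map $\pi$ is evaluation at $\xi=0$, and
\eqref{linear} says that $\<D_i\>=\pi\d_i$ on $N$.
\end{remark}

\begin{corollary}
Let $M$ be a finite non-abelian Lie conformal superalgebra which is
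differentiably simple, that is, has no $\cder M$-stable ideals other than
$0$ and $M$. Then $M$ is simple or $M\simeq\cur(\wedge(n)\otimes\fs)$.
\end{corollary}

\begin{proof}
The center of $M$ is $\cder M$-stable, hence zero. So $M$ is a minimal
ideal of $\cder M$.
\end{proof}

\section{Simple superalgebras of Cartan type and their derivations}
\label{sec.cartan}

\subsection{The simple superalgebras}
We recall the constructions from \cite{FK}.

\begin{example}\label{exW}
The algebra $W_n=\CC[\d]\otimes(W(n)\oplus\wedge(n))$ has the brackets
\begin{gather*}
[X_\la Y]=[X,Y],\qquad [f_\la g]=-(\d+2\la)fg,\\
[f_\la Y]=-(-1)^{p(f)p(Y)}Y(f)-(\d+\la)fY,
\end{gather*}
where $X,Y\in W(n)$ and $f,g\in\wedge(n)$. It is $\ZZ$-graded by
$\deg\xi_i=1$, $\deg\d_i=-1$, $\deg\d=0$. For $c\in\CC$ define a
$\CC[\d]$-linear map $W_n\to\CC[\d]\otimes\wedge(n)$ by
\[
\Div_c\Big(\sum_ig_i\d_i+f\Big)=\sum_i(-1)^{p(g_i)}\d_ig_i+(c-\d)f .
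\]
Its kernel is the subalgebra $S_{n,c}$. Put $\nu=\xi_1\cdots\xi_n$. For
even $n\geq2$, the kernel of $w\mapsto\Div_0((1+\nu)w)$ is the subalgebra
$\widetilde S_n=(1-\nu)S_{n,0}$.
\end{example}

\begin{example}\label{exK}
The algebra $K_n=\CC[\d]\otimes\wedge(n)$ has the bracket
\[
[f_\la g]=\Big(\big(\tfrac r2-1\big)\d+\big(\tfrac{r+s}2-2\big)\la\Big)fg
+\frac{(-1)^r}2\sum_i\d_if\,\d_ig
\]
for monomials $f,g$ of degrees $r,s$. Note that $K_0=W_0$ and
$[(-1)_\la g]=(\d+(2-\frac s2)\la)g$. In particular, the ideal
$K_4'=[K_4,K_4]$ contains $1$ and all $\xi_i$. The subalgebra
$CK_6\subset K_6$ is spanned over $\CC[\d]$ by elements
$f+c_f\d^{3-r}f^*$. Here $f$ runs over the monomials of degree $r\leq3$,
$f^*$ is the complementary monomial, and the $c_f$ are constants whose
values we shall not need (see \cite{CK}).
\end{example}

\begin{theorem}[{\cite[Theorem~1.1]{FK}}]\label{list}
Up to isomorphism, the finite simple Lie conformal superalgebras are the
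algebras $\cur\fs$ and the following algebras, said to be of Cartan type:
\begin{gather*}
W_n\ (n\geq1),\qquad S_{n,c}\ (n\geq2,\ c\in\CC),\qquad
\widetilde S_n\ (n\geq2\text{ even}),\\
K_n\ (n\geq0,\ n\neq4),\qquad K_4',\qquad CK_6 .
\end{gather*}
\end{theorem}

\subsection{Derivations}
Let $S$ be of Cartan type, and let $P$ be the algebra $W_n$ or $K_n$ in
which it was constructed. Three properties of this pair suffice.

\begin{lemma}\label{three}
\begin{enumerate}
\item There is an even $\ell\in S$ such that the operator $\ell_{(0)}-\d$
on $S$ is annihilated by a non-zero polynomial with complex coefficients.
\item If $b\in P$, $\ga\in\CC$ and $b_\ga S=0$, then $b\in(\d+\ga)P$.
\item $P/S$ is torsion-free unless $S=K_4'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $P$ we have $(-1)_{(0)}=\d$, and $(\d w)_{(0)}=0$ for all $w$. So we
can take $\ell=-1$ in $W_n$, $K_n$ and $K_4'$, and $\ell=-1-c_1\d^3\nu$ in
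$CK_6$. Let $E=\sum\xi_i\d_i$. In $S_{n,c}$ take
$\ell=-1+\frac1n(\d-c)E$, and in $\widetilde S_n$ take
$\ell=-1+\nu+\frac1n\d E$. Then $\ell_{(0)}-\d$ is $-\frac cnE_{(0)}$ or
$\nu_{(0)}$, respectively. The grading of $W_n$ has finitely many
components; $E_{(0)}$ is the degree operator, and $\nu_{(0)}$ raises the
degree by $n$.

(2) Since $((\d+\ga)w)_\ga=0$ for all $w$, we may assume that $b$ does not
involve $\d$, and must show that $b=0$. We may also take $b$ homogeneous.

Let $P=W_n$ and $b=X+f$. For each $i$, the algebra $S$ contains some
$\xi_i\d_j$ and an element $Y_i$ equal to $\d_i$ or $(1-\nu)\d_i$. The
coefficient of $\d$ in $b_\ga Y_1$ is $-fY_1$, so $f=0$. If $X\neq0$, its
component of lowest degree commutes with all $\d_i$, so it is
$\sum\alpha_i\d_i$ with $\alpha_i\in\CC$. It also commutes with the
elements $\xi_i\d_j\in S$, so all $\alpha_i$ vanish, a contradiction.

Let $P=K_n$. Then $S$ contains elements $u$ and $v_i$ that agree with $1$
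and $\xi_i$ up to terms of degree at least $5$ in $\xi$. Suppose $b\neq0$,
and let $h$ be its component of lowest degree $r$. If $r=0$, the component
of degree $0$ of $b_\ga u$ is $-(\d+2\ga)h\neq0$. If $r>0$, the component
of degree $r-1$ of $b_\ga v_i$ is $\pm\frac12\d_ih$, which is non-zero for
some $i$. Both cases contradict $b_\ga S=0$.

(3) The algebras $S_{n,c}$ and $\widetilde S_n$ are kernels of
$\CC[\d]$-linear maps to a free module. The submodule $CK_6$ has a free
complement in $K_6$. It is generated by the monomials of degree at least
$4$ and by a complement, among the cubic elements of $\wedge(6)$, to the
span of the generators with $r=3$. In the other cases $P=S$.
\end{proof}

\begin{proposition}\label{dercartan}
$\cder K_4'=K_4$, and $\cder S=S$ for every other $S$ of Cartan type.
\end{proposition}

\begin{proof}
Let $d=\ell_{(0)}-\d$ on $S$, and let $T=\ell_{(0)}-\d$ on $\cder S$. Since
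$[\d,\phi_\la]=-\la\phi_\la$, we have $(T\phi)_\la=d\phi_\la-\phi_\la d$.
Left and right composition with $d$ are commuting operators on the space of
linear maps $S\to S[\la]$, and each is annihilated by a non-zero
polynomial. Hence so is their difference, and so is $T$. But $\ell$ lies in
the ideal $S$, so $T$ acts as $-\d$ on $(\cder S)/S$. This quotient is
therefore torsion.

Thus for $\phi\in\cder S$ there are a monic polynomial $q$ and $b\in S$
with $q(-\la)\phi_\la=b_\la$ on $S$. If $q(\d)=(\d+\ga)q_1(\d)$, then
$b_\ga S=0$, so $b=(\d+\ga)b'$ with $b'\in P$ by Lemma~\ref{three}(2).
Cancelling $\ga-\la$ gives $q_1(-\la)\phi_\la=b'_\la$ on $S$. Repeating
this, we find $w\in P$ with $\phi_\la=w_\la$ on $S$ and $q(\d)w=b\in S$.
By Lemma~\ref{three}(3), $w\in S$ unless $S=K_4'$.

For $S=K_4'$ we have shown that the natural map $K_4\to\cder K_4'$ is
surjective. Its kernel lies in $\bigcap_\ga(\d+\ga)K_4=0$ by
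Lemma~\ref{three}(2).
\end{proof}

\section{Conformal derivations of current superalgebras}\label{sec.cur}

For any Lie superalgebra $\mathfrak a$, the algebra $W_n$ acts by conformal
derivations on $\cur(\wedge(n)\otimes\mathfrak a)$:
\begin{equation}\label{action}
X_\la(g\otimes a)=X(g)\otimes a,\qquad
f_\la(g\otimes a)=-(\d+\la)fg\otimes a .
\end{equation}
The next proof combines two known calculations. One is that of the
conformal derivations of a current algebra (see \cite{DK}, and \cite{KL}
for the commutative case). The other is that of the derivations of a tensor
product \cite{B,K2,C}.

\begin{proposition}\label{dercur}
$\cder\cur(\wedge(n)\otimes\fs)=W_n\ltimes\cur(\wedge(n)\otimes\der\fs)$.
\end{proposition}

\begin{proof}
Put $\fg=\wedge(n)\otimes\fs$. A homogeneous conformal derivation $\phi$ of
$\cur\fg$ is determined by its restriction to $\fg$, which can be written
uniquely as
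\[
\phi_\la x=\sum_{j,k}\la^j(\d+\la)^k\psi_{jk}x,\qquad\psi_{jk}\in\End\fg .
\]
In the independent variables $\la$, $u=-\mu$ and $v=\d+\la+\mu$, the
Leibniz rule is equivalent to the identities
\[
(u+v)^k\psi_{jk}[x,y]
=u^k[\psi_{jk}x,y]+(-1)^{p(\phi)p(x)}v^k[x,\psi_{jk}y]
\qquad(x,y\in\fg).
\]
They say that $\psi_{j0}\in\der\fg$, that $\psi_{j1}\in\cent\fg$, and that
$\psi_{jk}=0$ for $k\geq2$ (take the coefficient of $uv^{k-1}$ and use
$[\fg,\fg]=\fg$). In view of \eqref{action}, it remains to show that
\[
\cent\fg=\wedge(n),\qquad\der\fg=W(n)\oplus(\wedge(n)\otimes\der\fs).
\]

Identify $\fs$ with $1\otimes\fs$. A linear map $c:\fs\to\fg$ with
$c[a,b]=[ca,b]$ has the form $a\mapsto f\otimes a$, as one sees by applying
Lemma~\ref{schur} to its components along the monomials of $\wedge(n)$. So
an element of $\cent\fg$ is multiplication by some $f$ on $\fs$, and hence
on $[\fs,\fg]=\fg$.

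If $d\in\der\fg$, the components of $d|_\fs$ are derivations of $\fs$.
Subtracting an element of $\wedge(n)\otimes\der\fs$, we may assume that
$d\fs=0$. Then each map $a\mapsto d(f\otimes a)$ is of the kind just
considered, so $d(f\otimes a)=X(f)\otimes a$ for a linear operator $X$. The
Leibniz rule for $[f\otimes a,g\otimes b]$ with $[a,b]\neq0$ shows that
$X\in W(n)$.
\end{proof}

\section{Semisimple superalgebras}\label{sec.ss}

We can now state and prove the classification.

\begin{definition}\label{trans}
If $w\in W_n$ has component $\sum_iq_i(\d)\d_i$ in degree $-1$, put
$w[\ga]=\sum_iq_i(-\ga)\d_i$. A subalgebra $Q\subset W_n$ \emph{acts
transitively} if the elements $w[\ga]$, with $w\in Q$ and $\ga\in\CC$, span
$\CC\d_1+\dots+\CC\d_n$.
\end{definition}

\begin{theorem}\label{main}
A finite Lie conformal superalgebra $R$ is semisimple if and only if it is
isomorphic to a direct sum of finite simple Lie conformal superalgebras and
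a Lie conformal superalgebra $L$ such that
\begin{multline}\label{between}
\bigoplus_{i=1}^k\cur(\wedge(n_i)\otimes\fs_i)\oplus(K_4')^{\oplus r}
\subset L\\
\subset\bigoplus_{i=1}^k
\Big(W_{n_i}\ltimes\cur(\wedge(n_i)\otimes\der\fs_i)\Big)
\oplus K_4^{\oplus r}
\end{multline}
and the image of $L$ in each $W_{n_i}$ acts transitively. Here
$k,r,n_i\geq0$, and the $\fs_i$ are simple finite-dimensional Lie
superalgebras.
\end{theorem}

\subsection{Proof of Theorem~\ref{main}}
Both directions use the following congruence. Let
$M=\cur(\wedge(n)\otimes\fs)$ and $N_j=\cur(\fm^j\otimes\fs)$, where
$\fm=(\xi_1,\dots,\xi_n)$. Each $N_j$ is preserved by $\tau_\ga$, by
$\cur(\wedge(n)\otimes\der\fs)$, and by the components of $W_n$ of
non-negative degree. So if $a\in\cder M$ has image $w$ in $W_n$, then
\begin{equation}\label{symbol}
\tau_\ga a_\ga x\equiv w[\ga]x\pmod{N_j}\qquad(x\in N_j),
\end{equation}
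where the $\d_i$ act $\CC[\d]$-linearly on $M$.

Suppose that $R$ is semisimple, and consider the inclusions of
Lemma~\ref{socle}. By Theorems~\ref{minimal} and~\ref{list}, each minimal
ideal is of Cartan type or of the form $\cur(\wedge(n)\otimes\fs)$ with
$n\geq0$. If $M_i$ is of Cartan type other than $K_4'$, then
$\cder M_i=M_i$, so $M_i$ is a direct summand of $R$. After these summands
are split off, the remaining algebra $L$ satisfies \eqref{between}, by
Propositions~\ref{dercartan} and~\ref{dercur}.

For a minimal ideal $\cur(\wedge(n)\otimes\fs)$ with $n\geq1$, use the
identification of Remark~\ref{coordinates}. Write $D_j=a_\ga$, and let $w$
be the image of $a\in R$ in $W_n$. By that remark and \eqref{symbol},
$\pi\d_j=\<D_j\>=\pi w[\ga]$ on $N_1$. Hence $w[\ga]=\d_j$. As $R$ and $L$
have the same image in $W_n$, this proves transitivity.

Conversely, let $L$ be as in the statement; it is enough to show that $L$
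is semisimple. We claim that each summand $M$ on the left of
\eqref{between} is a minimal ideal of $L$. This is clear for $K_4'$. Let
$M=\cur(\wedge(n)\otimes\fs)$, let $I\subset M$ be a non-zero ideal of $L$,
and take the largest $j$ with $I\subset N_j$. By \eqref{symbol} and
transitivity, $\d_iI\subset N_j$ for all $i$. If $j\geq1$, this forces
$I\subset N_{j+1}$. So $j=0$, and $I+N_1=M$ because $M/N_1$ is simple. Then
$M/I$ is both perfect and nilpotent, so $I=M$, as claimed.

An abelian ideal of $L$ therefore meets each $M$ in zero, and so acts
trivially on it. Since the right side of \eqref{between} is the direct sum
of the algebras $\cder M$, this ideal is zero. \qed

\subsection{The transitivity condition}
In \cite[Example~3.3]{FKR}, a subalgebra of $W_n$ is called transitive when
its projection to degree $-1$ has rank $n$ over $\CC[\d]$. This implies the
condition of Definition~\ref{trans}, and is equivalent to it for $n\leq1$.
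In general it is not necessary for semisimplicity.

\begin{example}\label{counter}
Let $w=1\otimes\d_1+\d\otimes\d_2\in W_2$. Then $[w_\la w]=0$ and
$w[\ga]=\d_1-\ga\d_2$. By Theorem~\ref{main}, the algebra
\[
L=\CC[\d]w\ltimes M,\qquad M=\cur(\wedge(2)\otimes\mathfrak{sl}_2),
\]
is semisimple. The ideal $M$ is minimal and has zero centralizer, so it is
the only minimal ideal. Thus $L$ is indecomposable and not simple.

Suppose that $L$ had a presentation \eqref{between} satisfying the rank
condition. The summands on the left would be minimal ideals, by the proof
above, so there would be only one, namely $M$. Since $M$ has rank $12$ and
its unique simple quotient has rank $3$, we would have $n_1=2$. But the
image of $L$ in $W_2$ is a quotient of $L/M$, which has rank $1$. So no
such presentation exists.
\end{example}

\begin{thebibliography}{FKR}

\bibitem[Bl]{Bl} R.~J.~Blattner, \emph{A theorem of Cartan and Guillemin},
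J. Differential Geom. \textbf{5} (1971), 295--305.

\bibitem[B]{B} R.~E.~Block, \emph{Determination of the differentiably
simple rings with a minimal ideal}, Ann. of Math. \textbf{90} (1969),
433--459.

\bibitem[CLY]{CLY} H.~Chen, M.~Liu and Y.~Yang, \emph{Finite conformal
models and the Kac--van de Leur conjecture}, arXiv:2611.29212.

\bibitem[C]{C} S.-J.~Cheng, \emph{Differentiably simple Lie superalgebras
and representations of semisimple Lie superalgebras}, J. Algebra
\textbf{173} (1995), 1--43.

\bibitem[CK]{CK} S.-J.~Cheng and V.~G.~Kac, \emph{A new $N=6$
superconformal algebra}, Comm. Math. Phys. \textbf{186} (1997), 219--231.

\bibitem[DK]{DK} A.~D'Andrea and V.~G.~Kac, \emph{Structure theory of
finite conformal algebras}, Selecta Math. (N.S.) \textbf{4} (1998),
377--418.

\bibitem[FK]{FK} D.~Fattori and V.~G.~Kac, \emph{Classification of finite
simple Lie conformal superalgebras}, J. Algebra \textbf{258} (2002),
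23--59.

\bibitem[FKR]{FKR} D.~Fattori, V.~G.~Kac and A.~Retakh, \emph{Structure
theory of finite Lie conformal superalgebras}, in: Lie theory and its
applications in physics V, World Scientific, 2004, 27--63;
arXiv:math/0402211.

\bibitem[G]{G} V.~Guillemin, \emph{A Jordan--H\"older decomposition for a
certain class of infinite dimensional Lie algebras}, J. Differential Geom.
\textbf{2} (1968), 313--345.

\bibitem[K1]{K1} V.~G.~Kac, \emph{Vertex algebras for beginners}, 2nd ed.,
University Lecture Series \textbf{10}, Amer. Math. Soc., 1998.

\bibitem[K2]{K2} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math.
\textbf{26} (1977), 8--96.

\bibitem[KL]{KL} P.~Kolesnikov and J.~Liu, \emph{On the structure of finite
Novikov conformal algebras}, arXiv:2606.15087.

\end{thebibliography}

\end{document}
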